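\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[A short proof of $K(n)$-duality for orbifolds]{A short proof of Poincar\'e duality in Morava $K$-theory for quotient orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\SSS}{\mathbb{S}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
In \cite{Cheng} Cheng proved a Poincar\'e duality theorem in Morava $K$-theory for the Borel construction of a closed manifold on which a compact Lie group acts with finite stabilizers. Earlier proofs rely on the Adams isomorphism and on the Tate vanishing theorem of Greenlees and Sadofsky. We give a short proof which uses neither, and which needs no genuine equivariant spectra. It is an induction on the order of the stabilizers, and its only computational input is the $p$-series of $K(n)$. The duality for classifying spaces of finite groups comes out as a special case.
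\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

\subsection{Duality for manifolds and for groups}
Two classical dualities lie behind this paper. The first concerns a closed smooth manifold $M$. By a theorem of Atiyah \cite{Atiyah}, the Pontryagin-Thom construction for the diagonal of $M$ gives an equivalence
\begin{equation}\label{swd}
\Sigma^\infty M_+\simeq F(M^{-TM},\SSS),
\end{equation}
where $\SSS$ is the sphere spectrum and $F$ denotes the function spectrum. The second concerns a finite group $G$. Up to homotopy, the diagonal of $BG$ is a finite covering. Its transfer, followed by the collapse of $BG$ to a point, is a pairing with adjoint
\begin{equation}\label{bgd}
\Sigma^\infty BG_+\longrightarrow F(\Sigma^\infty BG_+,\SSS).
\end{equation}
This map is not an equivalence in general, but it gives a duality in Morava $K$-theory.

Fix a prime $p$ and an integer $n\geq0$, and let $K=K(n)$ be the $n$-th Morava $K$-theory at $p$. A map of spectra $\lambda:A\to F(B,\SSS)$ determines
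\[
\lambda^K:K\wedge A\xrightarrow{1\wedge\lambda}K\wedge F(B,\SSS)\longrightarrow F(B,K),
\]
and hence a homomorphism from the $K$-homology of $A$ to the $K$-cohomology of $B$. We say that $\lambda$ \emph{induces $K(n)$-duality} if $\lambda^K$ is an equivalence. Ravenel \cite{Ravenel} proved that $K^*(BG)$ has finite rank, and Greenlees and Sadofsky \cite{GS} went on to prove that $K_*(BG)\cong K^{-*}(BG)$. Strickland \cite{Strickland} showed that their isomorphism is induced by \eqref{bgd}.

Cheng \cite{Cheng} found a common generalization. Let $G$ be a compact Lie group with adjoint representation $\mfg$, and let $M$ be a smooth $G$-manifold. The action is called \emph{almost free} if all stabilizers are finite. In that case $M_{hG}=EG\times_GM$ is the classifying space of the quotient orbifold $[M/G]$. For any action, $TM$ and $\mfg$ determine vector bundles over $M_{hG}$, which we denote by the same symbols. Our purpose is to give a simple proof of Cheng's main theorem.

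\begin{theorem}[{\cite[Theorem 1.1]{Cheng}}]\label{main}
Let $M$ be a closed smooth manifold of dimension $m$ with a smooth action of a compact Lie group $G$.
\begin{enumerate}[(a)]
\item One can construct a map
\[
\lambda_{G,M}:\Sigma^\infty (M_{hG})_+\longrightarrow F\bigl((M_{hG})^{-TM+\mfg},\SSS\bigr)
\]
which is \eqref{swd} when $G$ is trivial, and is \eqref{bgd} when $G$ is finite and $M$ is a point.
\item If the action is almost free, then $\lambda_{G,M}$ induces $K(n)$-duality, so that
\[
K_*(M_{hG})\cong\widetilde K^{-*}\bigl((M_{hG})^{-TM+\mfg}\bigr).
\]
\item If moreover $p$ is odd, $M$ is oriented, and $G$ preserves the orientations of $TM$ and $\mfg$, then
\[
K_*(M_{hG})\cong K^{m-\dim G-*}(M_{hG}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Our map $\lambda_{G,M}$ is the one defined in \cite{Cheng}; see Remark \ref{compare}.
\item The proof covers $n=0$. In parts (a) and (b) it also covers $p=2$, since it does not use commutativity of $K$.
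\end{enumerate}
\end{remark}

\subsection{Earlier proofs and the present one}
Cheng works with genuine $G$-spectra. Using the Adams isomorphism, he identifies the cofiber of $\lambda_{G,M}^K$ with a Tate spectrum, and he reduces to the orbits $M=G/H$ with $H$ finite. He then compares $\lambda_{G,G/H}$ with $\lambda_{H,pt}$ by way of the group $G\times H$ and several changes of universe. Finally he quotes the vanishing of the Tate spectrum of $K$ for finite groups \cite{GS}. Abouzaid and Blumberg \cite{AB} reprove the duality in greater generality, again from the Adams isomorphism and Tate vanishing. Abouzaid, McLean and Smith \cite{AMS} give an account of Cheng's theorem and extend it to $K(n)$-local theories. A related duality for infinite discrete groups, due to Heuts and Patchkoria \cite{HP}, also takes Tate vanishing for finite groups as its input.

In the proof below we never compare duality maps for different groups, and we do not assume the case of finite groups. The map $\lambda_{G,M}^K$ is the value at $K\wedge M_+$ of a norm map, which is natural for all spectra with $G$-action. For a free orbit the norm is an equivalence by Atiyah duality. For a finite subgroup $H\neq1$ we show that $K\wedge(G/H)_+$ is a \emph{retract} of $K\wedge X_+$, where $X$ is a closed $G$-manifold with stabilizers of smaller order. The theorem follows by induction. The retraction comes from a Sylow subgroup if $H$ is not a $p$-group, and from a vanishing Euler class if it is.

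The individual ideas are known. The norm map is that of Klein \cite{Klein}; see also \cite[Section I.4]{NS}. Induction over cells is used in \cite{Cheng}. The use of the $p$-series together with an induction over subgroups goes back to \cite{GS}, and the reduction of Tate vanishing to $p$-groups and then to $\bZ/p$ appears in Kuhn's paper \cite{Kuhn}. Closest to our key step is the work of Mathew, Naumann and Noel \cite[Theorem A and Example 5.30]{MNN}. For a finite group they show that Borel equivariant $K(n)$ is built from free objects by cofibers and retracts, and they characterize this property by the nilpotence of Euler classes. Lemma \ref{split} is an elementary form of their result, which we prove from scratch. Our contribution is to arrange these ideas into one induction, with the compact Lie group $G$ held fixed, that proves Theorem \ref{main} directly.

Section \ref{sec:recall} lists the standard facts that we use. The norm map and the duality map are constructed in Section \ref{sec:norm}, and Theorem \ref{main} is proved in Section \ref{sec:proof}. Section \ref{sec:examples} records two by-products and an example.

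\section{Recollection from stable homotopy theory}\label{sec:recall}

For a compact Lie group $G$, let $\Sp^{BG}=\mathrm{Fun}(BG,\Sp)$ be the stable $\infty$-category of spectra with $G$-action. A map in $\Sp^{BG}$ is an equivalence as soon as its underlying map of spectra is one. Smash products and function spectra carry the diagonal and conjugation actions. From now on we omit $\Sigma^\infty$, and a spectrum with no specified action, such as $K$, has the trivial one.

The homotopy orbit functor $(-)_{hG}$ and the homotopy fixed point functor $(-)^{hG}$ are exact. They are respectively left and right adjoint to the functor which gives a spectrum the trivial action. For $Z\in\Sp^{BG}$ and a spectrum $E$ we have
\[
(E\wedge Z)_{hG}\simeq E\wedge Z_{hG},\qquad F(Z,E)^{hG}\simeq F(Z_{hG},E).
\]
If $\xi$ is a virtual $G$-vector bundle over a $G$-space $X$, then $(X^\xi)_{hG}$ is the Thom spectrum $(X_{hG})^\xi$. For a finite subgroup $H\subset G$, the induction functor $Z\mapsto(G_+\wedge Z)_{hH}$ from $\Sp^{BH}$ to $\Sp^{BG}$ sends $E\wedge X_+$ to $E\wedge(G\times_HX)_+$.

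We need two theorems about manifolds. A closed smooth $G$-manifold $N$ embeds equivariantly in a representation. So $N^{-TN}$ is an object of $\Sp^{BG}$, and the Pontryagin-Thom construction gives equivariant maps
\[
t_N:\SSS\to N^{-TN},\qquad \epsilon_N:N_+\wedge N^{-TN}\to\SSS.
\]
The first is the collapse onto a tubular neighborhood of $N$. The second is the Pontryagin-Thom map of the diagonal, followed by the collapse $N_+\to\SSS$.

\begin{theorem}[Atiyah \cite{Atiyah}]\label{atiyah}
The two adjoints $N_+\to F(N^{-TN},\SSS)$ and $N^{-TN}\to F(N_+,\SSS)$ of $\epsilon_N$ are equivalences in $\Sp^{BG}$. The second one carries $t_N$ to the dual of the collapse $N_+\to\SSS$.
\end{theorem}

Only the non-equivariant theorem is needed for this, because the constructions are equivariant and equivalences are detected on underlying spectra. If $N$ is a finite set, then $t_N:\SSS\to N_+$ has degree one on each summand, and $(t_N)_{hG}$ is the transfer of the covering $N_{hG}\to BG$.

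\begin{theorem}[Illman \cite{Illman}]\label{illman}
Every compact smooth $G$-manifold, with or without boundary, is a finite $G$-CW complex.
\end{theorem}

Finally, we use the following basic properties of $K$; see \cite{Wurgler} for the first two and \cite{Rudyak} for the third.
\begin{enumerate}[(K1)]
\item $K$ is a ring spectrum. Its coefficient ring is $\mathbb{Q}$ if $n=0$, and is $\mathbb{F}_p[v_n,v_n^{-1}]$ with $|v_n|=2(p^n-1)$ if $n\geq1$.
\item $K$ is complex oriented. Thus complex vector bundles have Thom classes and Euler classes, with $e(V\oplus W)=e(V)e(W)$ and $e(\mathbb{C})=0$. For $n\geq1$ the $p$-series is $[p](x)=v_nx^{p^n}$. That is, $e(L^{\otimes p})=v_n\,e(L)^{p^n}$ for each line bundle $L$.
\item If $p$ is odd, every oriented virtual bundle $\xi$ of rank $r$ over a CW complex $B$ has a Thom isomorphism $\widetilde K^j(B^\xi)\cong K^{j-r}(B)$.
\end{enumerate}

\section{The norm map and the duality map}\label{sec:norm}

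\subsection{The norm map}
Let $G$ be a compact Lie group. For $Z\in\Sp^{BG}$, write $Z_1$ and $Z_2$ for $Z$ with $G^2$ acting through the first and the second factor respectively. By adjunction, a $G^2$-map $Z_1\to W_2$ is the same thing as a map of spectra $Z_{hG}\to W^{hG}$.

Let $G'$ be the manifold $G$ with the $G^2$-action $(a,b)g=agb^{-1}$. Left invariant vector fields identify $TG'$ with $G'\times\mfg_2$. Hence Theorem \ref{atiyah}, applied to $G^2$ and $G'$, gives
\begin{equation}\label{t}
t=t_{G'}:\SSS\longrightarrow\SSS^{-\mfg}_2\wedge G'_+\simeq F(G'_+,\SSS),
\end{equation}
where the composite is dual to the collapse of $G'$ to a point. The action of $G$ on $Z$ gives a $G^2$-map $\rho:G'_+\wedge Z_1\to Z_2$, namely $\rho(g,z)=g^{-1}z$. Form the composite
\[
\theta_Z:Z_1\xrightarrow{t\wedge1}\SSS^{-\mfg}_2\wedge G'_+\wedge Z_1\xrightarrow{1\wedge\rho}\SSS^{-\mfg}_2\wedge Z_2.
\]
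Its adjoint is the \emph{norm map}
\[
\nu_Z:Z_{hG}\longrightarrow(\SSS^{-\mfg}\wedge Z)^{hG}.
\]
This is a natural transformation between exact functors of $Z$.

\begin{lemma}\label{free}
Let $E$ be a spectrum and let $Z=G_+\wedge E$, with $G$ acting by left translation. Then $\nu_Z$ is an equivalence.
\end{lemma}

\begin{proof}
The inclusion $j:E\to Z$ at $1\in G$ induces an equivalence $E\simeq Z_{hG}$. Under this equivalence $\nu_Z$ is the adjoint of $\theta_Z\circ j$, viewed as an equivariant map for $1\times G$. By the formula for $\rho$, the map $\theta_Z\circ j$ is the composite
\[
E\xrightarrow{t\wedge1}\SSS^{-\mfg}\wedge G'_+\wedge E\xrightarrow{\ \cong\ }\SSS^{-\mfg}\wedge Z,
\]
where the isomorphism is induced by $g\mapsto g^{-1}$. By \eqref{t}, and since $G'$ is a finite complex, the first arrow is the map $E\to F(G'_+,E)$ induced by $G'\to pt$. Its adjoint is
\[
E\longrightarrow F(G'_+,E)^{hG}\simeq F((G'_{hG})_+,E).
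\]
This is an equivalence because $1\times G$ acts simply transitively on $G'$, which makes $G'_{hG}$ contractible.
\end{proof}

\subsection{The duality map}
Let $M$ be a closed smooth $G$-manifold and put $Y=M^{-TM}\wedge\SSS^{\mfg}$. Then $Y_{hG}=(M_{hG})^{-TM+\mfg}$, and $\SSS^{-\mfg}\wedge M_+\simeq F(Y,\SSS)$ by Theorem \ref{atiyah}. We define
\begin{equation}\label{lambda}
\lambda_{G,M}:(M_{hG})_+\xrightarrow{\nu_{M_+}}(\SSS^{-\mfg}\wedge M_+)^{hG}\simeq F(Y,\SSS)^{hG}\simeq F(Y_{hG},\SSS).
\end{equation}

\begin{lemma}\label{translate}
The map $\lambda_{G,M}$ induces $K(n)$-duality if and only if $\nu_{K\wedge M_+}$ is an equivalence.
\end{lemma}

\begin{proof}
By its definition, $\lambda^K_{G,M}$ is the adjoint of the $G^2$-map
\[
K\wedge(M_+)_1\xrightarrow{1\wedge\theta_{M_+}}K\wedge F(Y,\SSS)_2\longrightarrow F(Y,K)_2.
\]
The first arrow is $\theta_{K\wedge M_+}$. The second is an equivalence because the underlying spectrum of $Y$ is finite.
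\end{proof}

\begin{remark}\label{compare}
The pairing adjoint to $\lambda_{G,M}$ corresponds to the $G^2$-map
\[
(M_+)_1\wedge Y_2\xrightarrow{\ t\ }G'_+\wedge(M_+)_1\wedge M_2^{-TM}\xrightarrow{\ \rho\ }(M_+\wedge M^{-TM})_2\xrightarrow{\epsilon_M}\SSS.
\]
The preimage of the diagonal under $(g,x,y)\mapsto(g^{-1}x,y)$ is the submanifold of points $(g,gy,y)$. So this composite is the Pontryagin-Thom map of
\[
G'\times M_2\to M_1\times M_2,\qquad(g,y)\mapsto(gy,y),
\]
followed by the collapse to a point. That is how $\lambda_{G,M}$ is defined in \cite[Section 3.2]{Cheng}. This comparison is not needed in what follows.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

The next lemma is the step that lowers the order of the stabilizers.

\begin{lemma}\label{split}
For each finite group $H\neq1$ there is a closed smooth $H$-manifold $N$, with no point fixed by all of $H$, such that $K$ is a retract of $K\wedge N_+$ in $\Sp^{BH}$.
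\end{lemma}

\begin{proof}
Suppose first that $n=0$ or that $H$ is not a $p$-group. Let $P$ be the trivial subgroup if $n=0$, and a Sylow $p$-subgroup of $H$ otherwise. Take $N=H/P$, which has no fixed point because $P\neq H$. On underlying spectra, the equivariant composite
\[
K\xrightarrow{1\wedge t_N}K\wedge N_+\longrightarrow K
\]
is multiplication by the index $[H:P]$. This is a unit in $K_*$, so the composite is an equivalence and $K$ is a retract of $K\wedge N_+$.

Now suppose that $n\geq1$ and that $H$ is a $p$-group. Then $H$ surjects onto $\bZ/p$, so it has a nontrivial one-dimensional unitary representation $L$ with $L^{\otimes p}$ trivial. Put $d=p^n$ and $V=L^{\oplus d}$, and let $N$ be the unit sphere of $V$. It has no fixed point because $L$ is nontrivial. By (K2), the Euler classes of the associated bundles over $BH$ satisfy
\[
e(V)=e(L)^d=v_n^{-1}e(L^{\otimes p})=0.
\]
Let $a:\SSS\to\SSS^V$ be induced by $0\subset V$. There is a cofiber sequence
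\[
K\wedge N_+\longrightarrow K\xrightarrow{1\wedge a}K\wedge\SSS^V
\]
in $\Sp^{BH}$, so it is enough to show that $1\wedge a$ is null. By adjunction, the Thom class of $V$ is a map $u:\SSS^V\to\Sigma^{2d}K$ in $\Sp^{BH}$, and $u\circ a$ is the Euler class. Thus $u\circ a$ is null. Consider the equivariant map
\[
\phi:K\wedge\SSS^V\xrightarrow{1\wedge u}K\wedge\Sigma^{2d}K\xrightarrow{\ \mu\ }\Sigma^{2d}K,
\]
where $\mu$ is the multiplication of $K$. On underlying spectra $u$ is the $2d$-fold suspension of the unit of $K$, so $\phi$ is an equivalence. Since $\phi\circ(1\wedge a)=\mu\circ(1\wedge(u\circ a))$ is null, so is $1\wedge a$.
\end{proof}

\begin{proposition}\label{norm}
Let $G$ be a compact Lie group and let $X$ be a finite $G$-CW complex with finite stabilizers. Then $\nu_{K\wedge X_+}$ is an equivalence.
\end{proposition}

\begin{proof}
We show by induction on $r\geq1$ that this holds whenever all stabilizers of $X$ have order at most $r$. If $X$ is obtained from $X'$ by attaching a cell $G/H\times D^k$, there is a cofiber sequence
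\[
K\wedge X'_+\longrightarrow K\wedge X_+\longrightarrow\Sigma^kK\wedge(G/H)_+.
\]
As $\nu$ is a natural transformation of exact functors, it is enough to treat $X=G/H$ with $|H|\leq r$.

If $H=1$, this is Lemma \ref{free}. Otherwise choose $N$ as in Lemma \ref{split}. Applying the induction functor from $\Sp^{BH}$ to $\Sp^{BG}$, we find that
\[
K\wedge(G/H)_+\quad\text{is a retract of}\quad K\wedge(G\times_HN)_+.
\]
The closed $G$-manifold $G\times_HN$ is a finite $G$-CW complex by Theorem \ref{illman}. Its stabilizers are conjugate to proper subgroups of $H$, so their orders are less than $r$. By the inductive hypothesis $\nu_{K\wedge(G\times_HN)_+}$ is an equivalence. By naturality $\nu_{K\wedge(G/H)_+}$ is a retract of this map, so it is an equivalence too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We use the map \eqref{lambda}. If $G$ is trivial, then $\nu$ is the identity and $\lambda_{G,M}$ is Atiyah's equivalence \eqref{swd}. If $G$ is finite and $M$ is a point, then $\theta_{\SSS}$ is $t:\SSS\to G'_+$ followed by the collapse. So $\lambda_{G,pt}$ is adjoint to
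\[
(BG\times BG)_+\xrightarrow{t_{hG^2}}(G'_{hG^2})_+\longrightarrow\SSS.
\]
Since $G'$ is the quotient of $G^2$ by its diagonal subgroup, the covering $G'_{hG^2}\to BG\times BG$ is a model for the diagonal of $BG$. Its transfer is $t_{hG^2}$, and therefore $\lambda_{G,pt}$ is \eqref{bgd}.

(b) By Theorem \ref{illman}, Proposition \ref{norm} applies to $X=M$. Now use Lemma \ref{translate}.

(c) The hypotheses orient the virtual bundle $-TM+\mfg$ over $M_{hG}$, whose rank is $\dim G-m$. Combine (b) with the Thom isomorphism (K3).
\end{proof}

\section{Some consequences and an example}\label{sec:examples}

The results on finite groups quoted in the introduction were not used above, and we recover them.

\begin{corollary}[\cite{GS}, \cite{Ravenel}]
Let $G$ be a finite group and let $n\geq1$. Then $K_*(BG)\cong K^{-*}(BG)$, and these $K_*$-modules have finite rank.
\end{corollary}

\begin{proof}
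The isomorphism is Theorem \ref{main}(b) for $M=pt$. For the rank, consider the property of $Z\in\Sp^{BG}$ that $\pi_k(Z_{hG})$ is finite for every $k$. It holds for $K\wedge G_+$, and it is preserved by suspensions, extensions and retracts. The induction in Proposition \ref{norm} therefore shows that it holds for $K$. So $K_*(BG)$ is finite in each degree, and it has finite rank by periodicity.
\end{proof}

We also obtain the version with boundary stated in \cite[Remark 1.2]{Cheng}.

\begin{corollary}
Let a compact Lie group $G$ act smoothly and almost freely on a compact manifold $M$ with boundary. Then
\[
K_*\bigl(M_{hG},(\partial M)_{hG}\bigr)\cong\widetilde K^{-*}\bigl((M_{hG})^{-TM+\mfg}\bigr).
\]
\end{corollary}

\begin{proof}
Proposition \ref{norm} applies to $M$ and to $\partial M$, so $\nu_{K\wedge M/\partial M}$ is an equivalence. Atiyah duality for manifolds with boundary \cite{Atiyah} gives $M/\partial M\simeq F(M^{-TM},\SSS)$ in $\Sp^{BG}$. Hence the target of this norm map is $F((M_{hG})^{-TM+\mfg},K)$, as in Lemma \ref{translate}.
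\end{proof}

\begin{example}
Let $G=\bZ/p$, $M=pt$ and $n\geq1$. The induction then has a single step, in which $N$ is the sphere $S^{2p^n-1}$ with its standard free action. On homotopy orbits, Lemma \ref{split} makes $K\wedge BG_+$ a retract of $K\wedge(N/G)_+$. So the self-duality of $B\bZ/p$ is a retract of the $K(n)$-duality of a closed manifold, the lens space $S^{2p^n-1}/(\bZ/p)$.
\end{example}

\end{document}
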